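\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hyp}{\mathit{Hyp}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Branch points and stable equations\\ for the hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An even, unimodular, positive definite quadratic form has a theta series in every genus, and two different forms can have the same theta series on all hyperelliptic Jacobians. A theorem of Codogni lists such pairs in rank 24, 32 and 48. We give a short proof in rank 24 and 32, by counting the zeros of a polynomial in the branch points. We also show that the statement in rank 48 is false: a quadratic form with no vectors of norm 2 or 4 is determined by its theta series on the hyperelliptic loci.
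\end{abstract}
\maketitle

\section{Introduction}

One version of the hyperelliptic Schottky problem asks which Siegel modular forms vanish at the period matrices of hyperelliptic curves. We denote by $\Hyp_g$ the set of these matrices in the Siegel upper half space $\HH_g$, and we consider the problem for all $g$ at once.

Throughout, a \emph{quadratic form} is an even, unimodular, positive definite lattice. A quadratic form $Q$ has a theta series $\Theta_{Q,g}$ in each degree $g$. These are compatible with the Siegel operator, so they make up a \emph{stable} modular form $\Theta_Q$. The definitions are recalled in Section \ref{modular}.

\begin{definition}[Stable equation, \cite{Cod}]
We call a stable modular form $(F_g)_{g\geq 0}$ a stable equation if $F_g|_{\Hyp_g}=0$ for all $g$.
\end{definition}

The search for stable equations comes down to comparing quadratic forms two at a time, because of the following result \cite[Theorem 1.2]{Cod}.

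\begin{theorem}[= Theorem \ref{differences}]\label{intro_differences}
The ideal of stable equations is spanned by those differences $\Theta_P-\Theta_Q$, with $\rk(P)=\rk(Q)$, which belong to it.
\end{theorem}

We include a proof in a few lines. It keeps Codogni's idea, which is to combine a theorem of Freitag with the independence of characters, but needs no ind-varieties or compactifications.

\smallskip

No non-zero stable modular form vanishes on all Jacobians \cite{CSB}, or even on all trigonal ones \cite{SB}. For hyperelliptic curves, Poor \cite{Poor} found the stable equation $\Theta_{D_{16}^+}-\Theta_{E_8\oplus E_8}$, and Codogni \cite[Theorem 1.4]{Cod} found many more; see \cite[Section 11]{CC} for a recent discussion. Our main purpose is to give a simple proof of his result.

\begin{theorem}[= Theorems \ref{rank32} and \ref{rank24}]\label{intro_equations}
In each of the following cases, $\Theta_P-\Theta_Q$ is a stable equation:
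\begin{enumerate}
\item $P$ and $Q$ have rank $24$ and equally many vectors of norm $2$;
\item $P$ and $Q$ have rank $32$ and no vectors of norm $2$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{Cod}. It rests on a transversality theorem for the Satake compactification, deduced from the scheme-theoretic equations of the hyperelliptic locus due to Mumford and Salvati Manni. In rank $24$ it also uses the normal cone along the boundary, a prime form identity for second order theta functions, and a heat equation coming from Venkov's work on Niemeier lattices.

We use none of these. Following Igusa \cite{Igusa} and Poor, we turn a modular form into a symmetric polynomial in the branch points. In rank $32$, we let two branch points collide and compute one derivative. In rank $24$, the new step is to let \emph{three} branch points collide. This shows that a weight $12$ modular form which vanishes on diagonal matrices vanishes on $\Hyp_g$ (Criterion \ref{weight12}), and so reduces item (1) to genus one.

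\smallskip

Theorem 1.4 of \cite{Cod} has a third item, which asserts the same conclusion for forms of rank $48$ with no vectors of norm $2$ or $4$. This item cannot be proved, because it fails whenever $P$ and $Q$ are not isometric.

\begin{theorem}[= Theorem \ref{rank48}]\label{intro_48}
Let $P$ and $Q$ be quadratic forms of the same rank with no vectors of norm $2$ or $4$. If $\Theta_P-\Theta_Q$ is a stable equation, then $P$ and $Q$ are isometric.
\end{theorem}

There are at least four isometry classes of such forms in rank $48$, among them $P_{48p}$ and $P_{48q}$; see \cite{CS} and \cite{Nebe}. Theorems \ref{intro_equations} and \ref{intro_48} together decide every case of \cite[Theorem 1.4]{Cod}. We locate the gap in the original argument in Remark \ref{gap}.

\section{Stable modular forms and theta series}\label{modular}

In this section we fix the notation; the facts that we recall can be found in \cite{Fre}. The space $\HH_0$ is a point, $\Hyp_0=\HH_0$ and $\Hyp_1=\HH_1$. We write an element of $\HH_{g+1}$ as
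\[
T=\begin{pmatrix}\tau & z\\ {}^tz & t\end{pmatrix},\qquad \tau\in\HH_g,\quad t\in \HH_1,\qquad q:=e^{2\pi\ii t}.
\]
When $z=0$ we write $T=\tau\oplus t$, and likewise for other block diagonal matrices. The symbol $O(q^m)$ stands for $q^m$ times a function of $(\tau,z,q)$ which is holomorphic in a neighbourhood of $\{q=0\}$.

A modular form $F$ for $Sp(2g+2,\mathbb Z)$ is a holomorphic function of $(\tau,z,q)$, also along $q=0$. Its value there is a modular form $\Phi F(\tau)$ of degree $g$ and of the same weight; $\Phi$ is the Siegel operator.

\begin{definition}[Stable modular forms and theta series]
A stable modular form of weight $k$ is a sequence of weight $k$ modular forms $F_g$ on $\HH_g$ with $\Phi F_{g+1}=F_g$. The theta series of a quadratic form $(\Lambda,Q)$ is the stable modular form of weight $\frac12\rk(Q)$ given by $\Theta_{Q,0}=1$ and
\[
\Theta_{Q,g}(\tau)=\sum_{v_1,\dots,v_g\in\Lambda}\exp\Big(\pi\ii\sum_{i,j}Q(v_i,v_j)\tau_{ij}\Big).
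\]
\end{definition}

Let $\mu(Q)$ be the least norm $Q(v,v)$ of a non-zero vector. Two properties can be read off the series; for the second, separate the terms with $v_{g+1}=0$.
\begin{align}
\Theta_Q(\tau\oplus\sigma)&=\Theta_Q(\tau)\,\Theta_Q(\sigma),\label{product}\\
\Theta_{Q,g+1}(T)&=\Theta_{Q,g}(\tau)+O(q^m)\qquad\text{if }\mu(Q)\geq 2m.\label{expansion}
\end{align}
The next result is used only for Theorem \ref{intro_differences}, as it is in \cite{Cod}.

\begin{theorem}[Freitag, {\cite[Theorem 2.5]{Stabile}}]\label{freitag}
Every stable modular form of weight $k$ is a linear combination of theta series of quadratic forms of rank $2k$.
\end{theorem}

\section{Periods of hyperelliptic curves}

In this section we describe how the periods change when the branch points move or collide, and we prove Theorem \ref{intro_differences}. The three lemmas are classical (cf. \cite{Rauch} and \cite[Chapter III]{Fay}); we prove them in the form we need.

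Take distinct complex numbers $a_1,\dots,a_{2g+2}$ and consider the curve
\[
C\colon\quad y^2=f(x)=\prod_l(x-a_l).
\]
A \emph{marking} of $C$ is a symplectic basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of its homology. Put
\[
\eta_i=\frac{x^{i-1}dx}{y}\quad(1\leq i\leq g),\qquad A_{ij}=\int_{\alpha_j}\eta_i,\qquad B_{ij}=\int_{\beta_j}\eta_i .
\]
The period matrix is $\tau=A^{-1}B$. The holomorphic differentials dual to the $\alpha_j$ are $\omega_i=u_i(x)\,dx/y$, where $u_1,\dots,u_g$ is a basis of the polynomials of degree less than $g$.

\subsection{Moving one branch point}
Let $G$ be a holomorphic function on $\HH_g$, and write $dG=\sum_{i,j}G^{ij}d\tau_{ij}$ with $G^{ij}=G^{ji}$. To $G$ and the marked curve $C$ we attach the symmetric polynomial
\[
K_G(x,x'):=\sum_{i,j}G^{ij}(\tau)\,u_i(x)\,u_j(x').
\]
It is zero exactly when $dG$ is zero at $\tau$.

\begin{lemma}[Rauch's formula]\label{rauch}
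We have
\[
\frac{\partial\tau_{ij}}{\partial a_l}=4\pi\ii\,\frac{u_i(a_l)\,u_j(a_l)}{f'(a_l)}.
\]
Consequently, if $G$ vanishes on $\Hyp_g$, then $K_G(x,x)=0$ for all $x$.
\end{lemma}
\begin{proof}
In the co-ordinate $\zeta=\sqrt{x-a_l}$ we have $\omega_i=(c_i+O(\zeta^2))\,d\zeta$, with $c_i=2u_i(a_l)/\sqrt{f'(a_l)}$. The differential $\partial\omega_i/\partial a_l$, computed at fixed $x$, has zero $\alpha$-periods and a single pole, with principal part $\frac12c_i\zeta^{-2}d\zeta$. By Riemann's bilinear relations its $\beta_j$-period is $\pi\ii\,c_ic_j$, which is the formula.

If $G$ vanishes on $\Hyp_g$, then $0=\partial G(\tau)/\partial a_l=4\pi\ii\,K_G(a_l,a_l)/f'(a_l)$. Thus $K_G(x,x)$ has $2g+2$ zeros, and its degree is at most $2g-2$.
\end{proof}

\subsection{Collision of two branch points}
Let $C$ be a marked curve of genus $g\geq0$ with $f(0)\neq0$. For small $\e\neq 0$, consider the genus $g+1$ curve
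\begin{equation}\label{family}
C_\e\colon\quad w^2=(x^2-\e)f(x).
\end{equation}
Choose a disc $|x|\leq r$ containing no zero of $f$, and represent the marking of $C$ by cycles lying over $r<|x|<\infty$. Over $|x|\geq r$ we identify $C_\e$ with $C$ through $w=y\sqrt{x^2-\e}$, using the branch which equals $x$ at $\e=0$. We mark $C_\e$ with the cycles of $C$, a lift $\alpha_{g+1}$ of the circle $|x|=r$, and one more cycle $\beta_{g+1}$. Denote by $A(\e)$ and $T(\e)$ its matrix of $\alpha$-periods and its period matrix, by $\tau(\e),z(\e),q(\e)$ the co-ordinates of $T(\e)$, and by $U_i(x,\e)\,dx/w$ its normalised differentials.

\begin{lemma}\label{node}
The functions $A(\e)$, $U_i(x,\e)$, $\tau(\e)$, $z(\e)$ and $q(\e)$ extend holomorphically to $\e=0$, jointly in $\e$ and the zeros of $f$. Moreover,
\[
\det A(0)\neq0,\qquad U_i(x,0)=x\,u_i(x)\quad(i\leq g),\qquad \tau(0)=\tau,\qquad q(0)=0 .
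\]
\end{lemma}
\begin{proof}
All the cycles except $\beta_{g+1}$ lie over $|x|\geq r$. There the forms $x^{i-1}dx/w$ are holomorphic in the parameters, and at $\e=0$ they become $dx/(xy),\eta_1,\dots,\eta_g$. Of these, exactly the first has a non-zero period along $\alpha_{g+1}$. Hence $A(0)$ is invertible, and the first $g$ normalised differentials specialise to $\omega_1,\dots,\omega_g$. The entries of $\tau(\e)$ and $z(\e)$ are periods along $\beta_1,\dots,\beta_g$, so only $q$ remains to be considered.

When $\e$ turns once around $0$, the Picard--Lefschetz formula adds $\alpha_{g+1}$ to $\beta_{g+1}$, and so adds $1$ to $t$. Thus $q$ is single valued, and it extends because $|q|<1$. Its logarithm is not single valued, so $q(0)=0$.
\end{proof}

\subsection{Collision of an odd number of branch points}
Let $0<h<g$. Take monic polynomials $f_1$ and $f_2$ with simple zeros, of degrees $2h+1$ and $2(g-h)+1$, with $f_2(0)\neq0$. Let $\sigma$ be a period matrix of $y_1^2=f_1(X)$ and $\tau$ a period matrix of $y_2^2=xf_2(x)$. Every pair $(\sigma,\tau)\in\Hyp_h\times\Hyp_{g-h}$ arises in this way.

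\begin{lemma}\label{odd}
The genus $g$ curves $y^2=s^{2h+1}f_1(x/s)f_2(x)$ can be marked so that, as $s\to0^+$, the period matrix tends to $\tau\oplus\sigma$ and $s^{h^2/2}\det A$ has a finite non-zero limit.
\end{lemma}
\begin{proof}
Represent the two given markings by \emph{inner} cycles over $|X|\leq R$ and \emph{outer} cycles over $r\leq|x|\leq R$, and put $x=sX$. For small $s$ these regions are disjoint, and the cycles together give a marking of the genus $g$ curve. Uniformly on the cycles,
\[
\eta_i=(1+O(s))\,\frac{x^{i-h-1}dx}{y_2}\quad\text{(outer)},\qquad
\eta_i=(1+O(s))\,s^{i-h-\frac12}\,\frac{X^{i-1}dX}{\sqrt{f_2(0)}\,y_1}\quad\text{(inner)}.
\]
Multiply $\eta_i$ by $s^{h-i+1/2}$ for $i\leq h$; this multiplies $\det A$ by $s^{h^2/2}$. In the limit, the forms with $i\leq h$ vanish on the outer cycles and give a basis of the differentials of $y_1^2=f_1(X)$. Those with $i>h$ vanish on the inner cycles and give a basis of the differentials of $y_2^2=xf_2(x)$. Listing the outer cycles first, we get both claims.
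\end{proof}

By Lemma \ref{odd}, the disjoint union $S$ of the closures $\overline{\Hyp_g}\subset\HH_g$ is closed under $\oplus$. This is all the geometry that the next result requires.

\begin{theorem}\label{differences}
Every stable equation is a linear combination of stable equations of the form $\Theta_P-\Theta_Q$, with $\rk(P)=\rk(Q)$.
\end{theorem}
\begin{proof}
Write the equation as $F=\sum\lambda_Q\Theta_Q$, using Theorem \ref{freitag}. Let $\chi_1,\dots,\chi_n$ be the distinct restrictions of these $\Theta_Q$ to $S$, and let $c_j$ be the sum of the $\lambda_Q$ with $\Theta_Q|_S=\chi_j$. Then $\sum c_j\chi_j=0$, and it is enough to show that every $c_j$ is zero. This is Dedekind's lemma. For $j\neq1$, pick $\sigma_j\in S$ with $\chi_j(\sigma_j)\neq\chi_1(\sigma_j)$. By \eqref{product}, the operator $\varphi\mapsto\varphi(\,\cdot\oplus\sigma_j)-\chi_j(\sigma_j)\varphi$ multiplies $\chi_l$ by $\chi_l(\sigma_j)-\chi_j(\sigma_j)$. Applying all these operators gives $c_1\chi_1=0$. Since $\chi_1=1$ on $\HH_0$, we get $c_1=0$, and similarly for the other indices.
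\end{proof}

\section{Igusa's polynomial and quadratic forms of rank 32}

In this section we recall Igusa's construction \cite{Igusa}, with a direct proof, and we apply it to the second item of Theorem \ref{intro_equations}.

Let $F$ be a modular form of degree $g\geq1$ and even weight $k$. By the transformation law of $F$, the number
\[
\rho(F)(a_1,\dots,a_{2g+2}):=(\det A)^{-k}F(\tau)
\]
does not depend on the marking. So $\rho(F)$ is a symmetric holomorphic function of the distinct points $a_l$, and it is zero if and only if $F$ vanishes on $\Hyp_g$. It is invariant under a common translation of the $a_l$, which multiplies $A$ by a unipotent matrix.

\begin{proposition}[Igusa]\label{igusa}
The function $\rho(F)$ is a polynomial, of degree at most $kg/2$ in each variable.
\end{proposition}
\begin{proof}
Near a point where only $a_1$ and $a_2$ coincide, translate their midpoint to the origin. We obtain a family \eqref{family}, over a curve of genus $g-1$, and
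\begin{equation}\label{local}
\rho(F)=(\det A(\e))^{-k}F(T(\e)),\qquad \e=\tfrac14(a_1-a_2)^2 .
\end{equation}
This is holomorphic at $\e=0$ by Lemma \ref{node}. By symmetry $\rho(F)$ is holomorphic outside a set of co-dimension two, so it is entire.

Now fix distinct $a_2,\dots,a_{2g+2}$ and let $a_1\to\infty$, keeping the cycles over a bounded set. The matrices $\sqrt{-a_1}\,A$ and $\sqrt{-a_1}\,B$ tend to the corresponding matrices of the smooth genus $g$ curve $y^2=\prod_{l\geq2}(x-a_l)$. Hence $\rho(F)=O(|a_1|^{kg/2})$, and we conclude by Liouville's theorem and symmetry.
\end{proof}

The discriminant $\Delta:=\prod_{l<l'}(a_l-a_{l'})^2$ has degree $4g+2$ in each variable. The following is a version of the criteria of Poor and Weissauer; see \cite{Poor}, \cite{SM} and \cite[Criterion 5.2]{Cod}.

\begin{criterion}\label{slope}
Suppose that $F(T(\e))=O(\e^m)$ for every family \eqref{family} whose members have genus $g$. Then $\Delta^m$ divides $\rho(F)$. If in addition $k\leq8m$, then $F$ vanishes on $\Hyp_g$.
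\end{criterion}
\begin{proof}
By \eqref{local}, $(a_1-a_2)^{2m}$ divides the symmetric polynomial $\rho(F)$, hence so does $\Delta^m$. If $k\leq 8m$, then $kg/2<m(4g+2)$, so $\rho(F)=0$.
\end{proof}

\begin{theorem}\label{rank32}
If $P$ and $Q$ have rank $32$ and no vectors of norm $2$, then $F=\Theta_P-\Theta_Q$ is a stable equation.
\end{theorem}
\begin{proof}
We have $F_0=0$. Assume that $F_g$ vanishes on $\Hyp_g$. The weight is $16$, so by Criterion \ref{slope} it suffices to prove that $F_{g+1}(T(\e))=O(\e^2)$. By \eqref{expansion} and Lemma \ref{node},
\[
F_{g+1}(T(\e))=F_g(\tau(\e))+O(\e^2).
\]
Put $\e=s^2$ and apply Rauch's formula on $C_\e$ at the branch points $\pm s$. For $i,j\leq g$ we have $U_i(\pm s,\e)=\pm s\,u_i(0)+O(s^2)$, and so
\[
\frac{d\tau_{ij}}{d\e}=\frac{1}{2s}\frac{d\tau_{ij}}{ds}
=\frac{\pi\ii}{s^2}\sum_{x=\pm s}\frac{U_i(x,\e)\,U_j(x,\e)}{f(x)}
=2\pi\ii\,\frac{u_i(0)\,u_j(0)}{f(0)}+O(s).
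\]
(This is a case of the variational formula of Fay and Yamada \cite{Yam}.) Therefore
\[
F_g(\tau(\e))=F_g(\tau)+2\pi\ii\,\frac{K_{F_g}(0,0)}{f(0)}\,\e+O(\e^2).
\]
The first term is zero by assumption, and the second by Lemma \ref{rauch}.
\end{proof}

\section{Quadratic forms of rank 24}

This section is devoted to the first item of Theorem \ref{intro_equations}.

\begin{theorem}\label{rank24}
If $P$ and $Q$ have rank $24$ and equally many vectors of norm $2$, then $\Theta_P-\Theta_Q$ is a stable equation.
\end{theorem}

We deduce it from two statements in which quadratic forms play no role.

\subsection{A lemma on symmetric polynomials}
The following count is familiar from the study of quantum Hall wave functions; see \cite{RR} and \cite{Read}.

\begin{lemma}\label{three}
Let $R$ be a symmetric polynomial in $n\geq3$ variables, of degree less than $n-2$ in each of them. If $R$ vanishes whenever three variables coincide, then $R=0$.
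\end{lemma}
\begin{proof}
On the locus $a_1=a_2=a_3$, the derivatives $\partial_1R,\partial_2R,\partial_3R$ are equal by symmetry, and their sum is zero by hypothesis. So they all vanish there. Hence, for distinct $a_3,\dots,a_n$, the polynomial $p\mapsto R(p,p,a_3,\dots,a_n)$ has $n-2$ double zeros. Its degree is less than $2(n-2)$, so it is zero. Then $R$, as a polynomial in $a_1$, has the $n-1$ zeros $a_2,\dots,a_n$, so it is zero too.
\end{proof}

\subsection{Modular forms of weight 12}

\begin{criterion}\label{weight12}
A modular form $F$ of weight $12$ and degree $g\geq1$ vanishes on $\Hyp_g$ if and only if it vanishes on the diagonal matrices.
\end{criterion}
\begin{proof}
Diagonal matrices lie in $\overline{\Hyp_g}$ by Lemma \ref{odd}, which gives one implication. We prove the other by induction, the case $g=1$ being a tautology. Let $g\geq 2$. For each $\sigma\in\HH_1$, the inductive hypothesis applies to the modular form $F(\,\cdot\oplus\sigma)$, so
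\begin{equation}\label{tail}
F(\tau\oplus\sigma)=0\qquad\text{for all }\tau\in\Hyp_{g-1},\ \sigma\in\HH_1 .
\end{equation}
Letting $\sigma\to\ii\infty$, we see that $\Phi F$ vanishes on $\Hyp_{g-1}$. Thus $F(T(\e))=O(\e)$ by Lemma \ref{node}, and Criterion \ref{slope} gives
\[
\rho(F)=\Delta\cdot R .
\]
Here $R$ is symmetric and translation invariant, and its degree in each variable is at most $6g-(4g+2)=2g-2$.

Take the branch points $(sb_1,sb_2,sb_3,a_4,\dots,a_{2g+2})$, with the $b_l$ and $a_l$ general, and let $s\to0^+$. By Lemma \ref{odd} with $h=1$, we have $(\det A)^{-12}=O(s^6)$, and the period matrix tends to a point at which $F$ vanishes by \eqref{tail}. Hence $\rho(F)=o(s^6)$. On the other hand, $\Delta$ vanishes to order exactly $6$ in $s$. It follows that $R(0,0,0,a_4,\dots,a_{2g+2})=0$. By translation invariance and symmetry, $R$ vanishes whenever three variables coincide. Lemma \ref{three}, with $n=2g+2$, gives $R=0$.
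\end{proof}

\subsection{Proof of Theorem \ref{rank24}}
The elliptic modular form $\Theta_{P,1}-\Theta_{Q,1}$ has weight $12$ and is $O(q^2)$, so it is zero. By \eqref{product}, $\Theta_{P,g}$ and $\Theta_{Q,g}$ then agree on diagonal matrices. By Criterion \ref{weight12} they agree on $\Hyp_g$.\qed

\begin{remark}[Earlier uses of factorisation]
For $g\leq3$, Gaberdiel and Volpato \cite{GV} combined factorisation with explicit bases of modular forms to show that partition functions of central charge $24$ are determined in genus one. Poor and Yuen \cite{PY} used a factorisation condition to characterise, in every genus, a family of binary invariants of weight $8$.
\end{remark}

\section{Quadratic forms of rank 48}

In this section we show that the third item of \cite[Theorem 1.4]{Cod} holds only when the difference of theta series is zero. The argument works in any rank.

\begin{theorem}\label{rank48}
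Let $P$ and $Q$ be quadratic forms of rank $N$ with $\mu(P),\mu(Q)\geq6$. If $\Theta_P-\Theta_Q$ is a stable equation, then $P$ and $Q$ are isometric.
\end{theorem}

The general plan is taken from \cite{CSB} and \cite{SB}: vanishing in higher genus forces derivatives to vanish in a fixed genus. Those papers use the first order term of a degeneration, whereas we need the second order term as well.

\subsection{Vanishing of the derivatives}

\begin{proposition}\label{derivatives}
For $g\geq N$, let $G_g$ be a holomorphic function on $\HH_g$ which vanishes on $\Hyp_g$, and suppose that
\begin{equation}\label{flat}
G_{g+1}(T)=G_g(\tau)+O(q^3)\qquad\text{for all }g\geq N.
\end{equation}
Then all the first partial derivatives of $G_g$ vanish on $\Hyp_g$, for all $g\geq N$.
\end{proposition}
\begin{proof}
We prove the following by induction on $n\geq1$: for every $g\geq N$ and every marked curve $C$ of genus $g$, the polynomial $K=K_{G_g}$ is divisible by $(x-x')^{2n}$. This forces $K=0$, which is the statement.

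A symmetric polynomial in $x,x'$ which vanishes for $x=x'$ is divisible by $(x-x')^2$. So the case $n=1$ follows from Lemma \ref{rauch}. Assume the claim for $n$, and write $K=(x-x')^{2n}\psi$. As $\psi$ is symmetric, it is enough to show that $\psi(p,p)=0$ whenever $f(p)\neq0$. After a translation, we may take $p=0$.

Let $K_\e$ be the polynomial attached to $G_{g+1}$ and the curve $C_\e$ of \eqref{family}. Since $\partial_t=2\pi\ii\,q\,\partial_q$, all the derivatives of the remainder in \eqref{flat} with respect to the entries of $T$ are again $O(q^3)$. By Lemma \ref{node}, the coefficients of $K_\e$ are then holomorphic at $\e=0$, and
\[
K_\e(x,x')=\sum_{i,j\leq g}G_g^{ij}(\tau(\e))\,U_i(x,\e)\,U_j(x',\e)+O(\e^3).
\]
For $i\leq g$, we have $U_i(x,0)=xu_i(x)$, and $U_i\,dx/w$ has zero period along $\alpha_{g+1}$. Hence
\begin{equation}\label{period}
K_0=xx'K\qquad\text{and}\qquad\int_{\alpha_{g+1}}K_\e(x,x')\,\frac{dx}{w}=O(\e^3).
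\end{equation}

On $\alpha_{g+1}$ we have $w=y(x)\sqrt{x^2-\e}$, where $y(x)$ is a branch of $\sqrt f$, holomorphic and non-zero on $|x|\leq r$. By the inductive hypothesis \emph{in genus $g+1$}, the function
\[
\phi(x,x',\e):=\frac{K_\e(x,x')}{(x-x')^{2n}\,y(x)}
\]
is holomorphic for $|x|\leq r$, all $x'$, and $\e$ near $0$. Expand $1/\sqrt{x^2-\e}$ in powers of $\e$ and take residues. The second part of \eqref{period} then says that the coefficient of $x^0$ in
\begin{equation}\label{laurent}
(x-x')^{2n}\,\phi(x,x',\e)\,\Big(1+\frac{\e}{2x^2}+\frac{3\e^2}{8x^4}\Big)
\end{equation}
is $O(\e^3)$. In particular, the monomials $\e\,(x')^{2n}$ and $\e^2(x')^{2n-2}$ do not occur in \eqref{laurent}.

Give $x$ and $x'$ degree $1$, and $\e$ degree $2$. The first and last factors of \eqref{laurent} are homogeneous, of degrees $2n$ and $0$. So only the degree $2$ part of the Taylor series of $\phi$ contributes to these two monomials. By the first part of \eqref{period}, this part is
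\[
c\,xx'+d\,\e,\qquad\text{with } c=\psi(0,0)/y(0)\text{ and some }d\in\C .
\]
The vanishing of the two coefficients reads
\[
d-nc=0,\qquad \frac12\binom{2n}{2}d-\frac38\binom{2n}{3}c=0 .
\]
The second equation is $d=\frac{n-1}{2}\,c$. Together they give $(n+1)c=0$, so $\psi(0,0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{rank48}}
Let $F=\Theta_P-\Theta_Q$. By \eqref{expansion}, the sequence $(F_g)_{g\geq N}$ satisfies the hypotheses of Proposition \ref{derivatives}. If a sequence $(G_g)$ satisfies them and $i,j\leq N$, then so does $(\partial G_g/\partial\tau_{ij})$: the vanishing is the conclusion of the Proposition, and \eqref{flat} can be differentiated. By iteration, the partial derivatives of $F_N$ of every order vanish on $\Hyp_N$. Hence $F_N=0$.

Now compare the Fourier coefficients of $\Theta_{P,N}$ and $\Theta_{Q,N}$ at the Gram matrix of a basis of $P$. We find $N$ vectors of $Q$ with that Gram matrix. Its determinant is $1$, so they form a basis of $Q$, and the two forms are isometric.\qed

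\begin{remark}[Comparison with the original argument]\label{gap}
The rank $48$ case is obtained in \cite{Cod} from Theorem 5.5 of that paper, and requires $F_{g+1}$ to vanish to order $3$ along the boundary of the hyperelliptic locus. In the directions tangent to the boundary stratum, the proof given there checks only first derivatives, using transversality. In our notation,
\[
F_{g+1}(T(\e))=F_g(\tau(\e))+O(\e^3),
\]
and a statement about tangent spaces yields only $F_g(\tau(\e))=O(\e^2)$. This is enough in rank $32$, but one order short in rank $48$. Theorem \ref{rank48} does not contradict the transversality theorem itself.
\end{remark}

\end{document}
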